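\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}


\title[Metrics on doubles: a short proof]{A short proof that metrics on doubles form an inverse semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manuilov proved that, for every metric space $X$, the quasi-isometry classes of metrics on two copies of $X$ form an inverse semigroup $M(X)$. His proof rests on a description of the idempotents and on estimates showing that they commute. We give a short proof in which idempotents do not occur. The triangle inequality gives $|aba-b^*|\leq 2a$ for any two such metrics $a$ and $b$, and the uniqueness of the pseudoinverse follows at once. The same argument applies to coarse equivalence classes.
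\end{abstract}

\maketitle

\section*{Introduction}

Two ways of placing a copy of a metric space $X$ next to $X$ can be composed, by taking shortest paths through an intermediate copy. Up to quasi-isometry this operation yields a semigroup $M(X)$, and the main theorem of Manuilov's paper \cite{M1} says that $M(X)$ is always an inverse semigroup.

Recall that $t$ is a \emph{pseudoinverse} of an element $s$ of a semigroup if $sts=s$ and $tst=t$. The semigroup is \emph{inverse} if each element has exactly one pseudoinverse \cite{Lawson}. In $M(X)$ existence is easy \cite{M0,M1}, and the difficulty lies in uniqueness. In \cite{M1} it is obtained in four steps: the selfadjoint idempotents are characterized, they are shown to commute by a chain of estimates, every idempotent is shown to be selfadjoint, and one applies the theorem that a regular semigroup with commuting idempotents is inverse. The later papers \cite{M2,M3,M4} quote the result from \cite{M1}. For countable discrete $X$, the coarse version of $M(X)$ is mapped injectively in \cite{M3} to a semigroup of Hilbert $C^*$-bimodules, which is again shown to be inverse by means of commuting idempotents.

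Here we replace all four steps by one inequality, $b^*\leq 2a+aba$, which is the sum of three triangle inequalities. It can be viewed as a metric form of a classical fact: if partial bijections $f$ and $g$ of a set satisfy $fgf=f$, then $g$ extends $f^{-1}$. An abstract counterpart of partial bijections is given by the partial units of a supported quantale, which also form an inverse semigroup \cite{Resende}. We have not found the inequality, or this proof, in the literature. The remaining ingredients, Lemma \ref{semigroup} and the bounds $a\leq aa^*a\leq 3a$, come from \cite{M0,M1}. We prove them again, so that no outside result is needed. For spaces of diameter at most $1$, a truncated form of the same composition appears earlier in Uspenskij's semigroup of bi-Kat\v{e}tov functions \cite[Section 6]{Uspenskij}.

\bigskip

We keep the setting of \cite{M1}. Let $(X,d_X)$ be an arbitrary non-empty metric space, and let $X'=\{x':x\in X\}$ be a second copy of it.

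\begin{defn}
The \emph{double} of $X$ is $X\sqcup X'$. By $\mathcal M(X)$ we denote the set of metrics $a$ on the double such that $a(x,y)=a(x',y')=d_X(x,y)$ for all $x,y\in X$, and $\inf_{x,y\in X}a(x,y')>0$.
\end{defn}

We identify $a\in\mathcal M(X)$ with the function $(x,y)\mapsto a(x,y')$ on $X\times X$, which determines it. Sums of metrics and inequalities between them always refer to these functions, pointwise.

Metrics $a,b\in\mathcal M(X)$ are \emph{quasi-isometric}, written $a\sim b$, if $-\alpha+\frac{1}{\beta}a\leq b\leq\alpha+\beta a$ for some $\alpha>0$ and $\beta\geq 1$. Since $a$ and $b$ are bounded below by some $\delta>0$, additive constants can be absorbed: for instance, $\alpha+\beta a\leq(\alpha/\delta+\beta)a$. Thus
$$
a\sim b\quad\Longleftrightarrow\quad a\leq Cb\ \mbox{ and }\ b\leq Ca\ \mbox{ for some }C>0.
$$
We write $[a]$ for the class of $a$, and $M(X)$ for the set of classes.

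\section{Composition of metrics}

For $a,b\in\mathcal M(X)$ and $x,z\in X$, put
$$
a^*(x,z')=a(z,x'),\qquad ba(x,z')=\inf_{y\in X}[a(x,y')+b(y,z')].
$$
The metric $a^*$ is $a$ with the two copies interchanged, so $a^*\in\mathcal M(X)$. The formulas show that $a^{**}=a$, that $(ba)^*=a^*b^*$, and that $*$ preserves inequalities.

\begin{lem}\label{semigroup}
The product $ba$ makes $\mathcal M(X)$ a semigroup, and $[b][a]=[ba]$ makes $M(X)$ a semigroup.
\end{lem}
\begin{proof}
The function $ba$ is bounded below by $\inf a>0$. For all $x,u,y,w,z\in X$, the triangle inequalities for $a$ and $b$ give
\begin{align*}
a(x,y')+b(y,z')&\leq d_X(x,u)+[a(u,y')+b(y,z')],\\
d_X(x,u)&\leq a(x,y')+d_X(y,w)+a(u,w')\\
&\leq[a(x,y')+b(y,z')]+[a(u,w')+b(w,z')].
\end{align*}
Taking infima over $y$ and $w$, we get
$$
ba(x,z')\leq d_X(x,u)+ba(u,z'),\qquad d_X(x,u)\leq ba(x,z')+ba(u,z').
$$
This settles the triangles with two vertices in $X$ and one in $X'$. Applied to $a^*b^*=(ba)^*$, it settles those with two vertices in $X'$ and one in $X$. Hence $ba\in\mathcal M(X)$.

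The product is associative, because both bracketings of $cba$ are given by
\begin{equation}\label{triple}
cba(x,y')=\inf_{u,v\in X}[a(x,u')+b(u,v')+c(v,y')].
\end{equation}
Finally, $a\leq C\tilde a$ and $b\leq C\tilde b$ imply $ba\leq C\,\tilde b\tilde a$, so the product passes to classes.
\end{proof}

\section{Pseudoinverses}

The next lemma says, in particular, that $aba$ differs from $b^*$ by at most $2a$.

\begin{lem}\label{key}
For all $a,b\in\mathcal M(X)$,
$$
\mathrm{(i)}\ \ a\leq aa^*a;\qquad
\mathrm{(ii)}\ \ aba\leq 2a+b^*;\qquad
\mathrm{(iii)}\ \ b^*\leq 2a+aba.
$$
\end{lem}
\begin{proof}
Fix $x,y\in X$. We use (\ref{triple}) with $c=a$.

(i) For all $u,v\in X$ we have $a(x,y')\leq a(x,u')+a(u',v)+a(v,y')$, and the middle term is $a^*(u,v')$. Take the infimum over $u$ and $v$.

(ii) Choose $u=y$ and $v=x$ in (\ref{triple}).

(iii) For all $u,v\in X$, the triangle inequality, used first for $b$ and then twice for $a$, gives
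\begin{align*}
b(y,x')&\leq d_X(y,u)+b(u,v')+d_X(v,x),\\
d_X(y,u)&\leq a(x,y')+a(x,u'),\\
d_X(v,x)&\leq a(v,y')+a(x,y').
\end{align*}
Therefore
$$
b^*(x,y')=b(y,x')\leq 2a(x,y')+[a(x,u')+b(u,v')+a(v,y')].
$$
Take the infimum over $u$ and $v$.
\end{proof}

\begin{thm}[Manuilov]\label{main}
For every metric space $X$, the semigroup $M(X)$ is inverse. The pseudoinverse of $[a]$ is $[a^*]$.
\end{thm}
\begin{proof}
By (i), and by (ii) with $b=a^*$, we have $a\leq aa^*a\leq 3a$. Applying this to $a$ and to $a^*$, we see that $[a^*]$ is a pseudoinverse of $[a]$.

Let $[b]$ be any pseudoinverse of $[a]$. Then $aba\leq Ca$ and $bab\leq Cb$ for some $C>0$. By (iii), applied to the pairs $(a,b)$ and $(b,a)$,
$$
b^*\leq(C+2)a,\qquad a^*\leq(C+2)b.
$$
The first inequality is the same as $b\leq(C+2)a^*$. Hence $[b]=[a^*]$.
\end{proof}

\begin{rem}
The proofs of Lemmas \ref{semigroup} and \ref{key} and of Theorem \ref{main} involve no subtraction. They therefore also cover the extended metrics considered in \cite{M1}, which may take the value $\infty$.
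\end{rem}

\section{Coarse version}

Metrics $a,b\in\mathcal M(X)$ are \emph{coarsely equivalent} if $a\leq\varphi(b)$ and $b\leq\varphi(a)$ for some homeomorphism $\varphi$ of $[0,\infty)$. Let $M_c(X)$ be the set of coarse equivalence classes. The following statement is also from \cite{M1}, and it is the form used in \cite{M2,M3,M4}.

\begin{thm}
For every metric space $X$, composition makes $M_c(X)$ an inverse semigroup.
\end{thm}
\begin{proof}
Homeomorphisms of $[0,\infty)$ are increasing, and the maximum of two of them is again one, so a single $\varphi$ can serve for several inequalities. If $a\leq\varphi(\tilde a)$ and $b\leq\varphi(\tilde b)$, then
$$
a(x,y')+b(y,z')\leq 2\varphi\bigl(\tilde a(x,y')+\tilde b(y,z')\bigr)
$$
for all $x,y,z\in X$. As $\varphi$ is continuous, $ba\leq2\varphi(\tilde b\tilde a)$. So the product passes to $M_c(X)$.

As before, $a\leq aa^*a\leq 3a$ shows that the class of $a^*$ is a pseudoinverse of the class of $a$. If $b$ represents any pseudoinverse, then $aba\leq\varphi(a)$ and $bab\leq\varphi(b)$ for some $\varphi$. With $\psi(t)=2t+\varphi(t)$, Lemma \ref{key}(iii) gives $b\leq\psi(a^*)$ and $a^*\leq\psi(b)$. Hence $b$ is coarsely equivalent to $a^*$.
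\end{proof}

\end{document}
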